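\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathscr G}
\newcommand{\I}{\mathbb I}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathbb H}
\newcommand{\X}{\mathcal X}
\newcommand{\Law}{\operatorname{Law}}

\begin{document}

\title{\textsc{A short proof of the Bernstein--von Mises theorem for reaction-diffusion equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a solution of the periodic reaction-diffusion equation $\partial_tu-\Delta u=f(u)$ is observed with noise at $N$ random points of space-time, and that its initial condition is given a Gaussian prior of regularity $\gamma$. Nickl proved that the posterior law of the trajectory is asymptotically Gaussian at scale $1/\sqrt N$, in the Wasserstein distance of the uniform norm. We give a short, self-contained proof by comparing the posterior density with that of one explicit Gaussian measure. The argument needs no tests, entropy bounds or chaining, and no regularity theory for the information operator. It applies in every dimension $d$ and for every real $\gamma>2+2d$, which includes the original range of $d\le3$ and integer $\gamma>2+3d$.
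\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Bayesian inference for an evolving system}

Let $\Omega=\R^d/\mathbb Z^d$ and fix $f\in C_c^\infty(\R)$. Write $u_\theta$ for the solution of
\begin{equation}\label{evol}
\partial_tu-\Delta u=f(u)\ \text{ on }(0,\infty)\times\Omega,\qquad u(0)=\theta .
\end{equation}
The unknown initial state $\theta$ belongs to the space $L^2_0$ of square-integrable functions of mean zero. The data $Z^{(N)}=(Y_i,X_i)_{i=1}^N$ are
\begin{equation}\label{data}
Y_i=u_\theta(X_i)+\varepsilon_i,\qquad i=1,\dots,N,
\end{equation}
where the $X_i$ are uniform on $\X=[0,T]\times\Omega$, the $\varepsilon_i$ are standard normal, and all these variables are independent. A prior $\Pi$ for $\theta$ leads to the posterior
\begin{equation}\label{post}
d\Pi(\theta|Z^{(N)})\propto e^{\ell_N(\theta)}d\Pi(\theta),\qquad \ell_N(\theta)=-\frac12\sum_{i=1}^N\big(Y_i-u_\theta(X_i)\big)^2 .
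\end{equation}
We study it under the law $P=P_{\theta_0}^{\mathbb N}$ of data generated by a fixed $\theta_0$.

A Bernstein--von Mises theorem says that the posterior is close to a Gaussian law whose covariance is the inverse Fisher information. In infinite dimensions this can fail in strong norms \cite{F99} and still hold in weak ones \cite{CN13,CN14}. Nickl \cite{N24} proved such a theorem for $\theta$ in a negative Sobolev space. Parabolic smoothing then gave his main result, a theorem for $u_\theta$ in the uniform norm at positive times.

The proof in \cite{N24} starts from the general posterior contraction theory of \cite{N23}. It then expands posterior Laplace transforms, following \cite{CR15,MNP21a}, and bounds the remainders by chaining. This expansion needs smooth solutions of the information equation, which are obtained from the spectral theory of Schr\"odinger operators and the Fredholm alternative. Konen and Nickl \cite{KN25} apply the same statistical theory to the Navier--Stokes equations, with a stability proof that does not rely on symmetry. Konen \cite{K26} shows that the limiting Gaussian can be constructed from a two-sided bound on the linearised model alone. Gaudlitz and Wang \cite{GW26} develop the Laplace transform method for PDE solvers with truncated priors.

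This article proves the main theorem of \cite{N24} by a direct comparison of densities. We use no result from the papers just mentioned, only the textbook facts in Section~\ref{prelim}.

\subsection{Gaussian asymptotics for the posterior trajectory}

The prior is the Gaussian measure on $L^2_0$ given by
\begin{equation}\label{prior}
\Pi=\mathcal N\big(0,\rho^2(-\Delta)^{-\gamma}\big),\qquad \rho=\frac1{\sqrt N\delta_N},\qquad \delta_N\simeq N^{-\gamma/(2\gamma+d)} .
\end{equation}
To describe the limit, let $\I h=U$ solve the linearised equation
\begin{equation}\label{lin}
\partial_tU-\Delta U-f'(u_{\theta_0})U=0,\qquad U(0)=h,
\end{equation}
and let $\|\cdot\|_\X$ be the $L^2$-norm for the uniform distribution on $\X$. Denote by $\mathcal N_{\theta_0}$ the law of the centred Gaussian random distribution $\vartheta$ with $\langle\vartheta,1\rangle=0$ and
\begin{equation}\label{cov}
E\langle\vartheta,\psi\rangle^2=\sup\big\{\langle h,\psi\rangle^2:\ h\in C^\infty\cap L^2_0,\ \|\I h\|_\X\le1\big\},\qquad\psi\in C^\infty\cap L^2_0 .
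\end{equation}
Proposition~\ref{basis} constructs it on $H^{-a}(\Omega)$ for every $a>1+d/2$.

This is the measure of \cite[Section 2.2.2]{N24}. There the variance is written as $\|\I\bar\psi\|_\X^2$, where $\bar\psi\in C^\infty\cap L_0^2$ solves $\Delta\I^*\I\bar\psi=\Delta\psi$. That equation gives $\langle h,\psi\rangle=\langle\I h,\I\bar\psi\rangle_\X$ for $h\in L^2_0$, so the two expressions agree by the Cauchy--Schwarz inequality.

Fix any $0<t_{\min}<t_{\max}<\infty$, and let $\mathscr C=C([t_{\min},t_{\max}]\times\Omega)$ with the supremum norm.

\begin{theorem}\label{main}
Let $d\ge1$, $\gamma>2+2d$, $f\in C_c^\infty(\R)$ and $\theta_0\in C^\infty\cap L^2_0$. Let $\theta$ be drawn from the posterior \eqref{post} with prior \eqref{prior}, and put $\tilde\theta_N=E^\Pi[\theta|Z^{(N)}]$. On $\mathscr C$ consider the laws
\[
\mu_N=\Law\big(\sqrt N(u_\theta-u_{\tilde\theta_N})\,\big|\,Z^{(N)}\big),\qquad \mu=\Law(U),
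\]
where $U$ is the weak solution of \eqref{lin} with initial condition $\vartheta\sim\mathcal N_{\theta_0}$. Then, as $N\to\infty$,
\[
W_{1,\mathscr C}(\mu_N,\mu)\to^P0\qquad\text{and}\qquad\sqrt N(u_{\tilde\theta_N}-u_{\theta_0})\to^d\mu\ \text{ in }\mathscr C .
\]
\end{theorem}

Theorem 1 of \cite{N24} is the case of $d\le3$ and integer $\gamma>2+3d$. Our proof has three ingredients.
\begin{enumerate}
\item One energy identity shows that both $\|u_{\theta_0+h}-u_{\theta_0}\|_\X$ and $\|\I h\|_\X$ are comparable to $\|h\|_{H^{-1}}$.
\item The trajectories lie in a Hilbert space of continuous functions, so the Cauchy--Schwarz inequality controls the stochastic terms of the likelihood uniformly. This crude bound localises the posterior at radius $N^{-3/8}$. It also shows that the log-likelihood is quadratic inside that radius, up to $o_P(1)$.
\item The quadratic approximation defines a Gaussian measure, which is a product measure in a suitable basis. Its normalising constant, moments and limit are read off coordinatewise.
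\end{enumerate}

Several of the ideas are borrowed. Comparing densities is the classical parametric method \cite[Chapter 10]{vdV98}. Nonparametric approximations by Gaussian measures that depend on the prior appear in \cite{SC14,SP19}, and diagonal conjugate calculations in \cite{KVZ11}. The Hilbert space bound in the second step is standard in kernel regression, see \cite{SZ07}. The use of a rescaled prior to exclude large norms is from \cite{MNP21}. We construct the limit from the information norm as in \cite{K26}, and our stability lemma is in the spirit of \cite{KN25}. From \cite{N24} we keep the interpolation of $H^{-1}$ against a strong norm, the linear equation for the difference of two solutions, and the final smoothing step. Our contribution is to combine these so that contraction theory, chaining, Laplace transforms and Fredholm theory can all be dropped.

\subsection{Notation and preliminaries}\label{prelim}

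The symbols $\lesssim$ and $\simeq$ denote one- and two-sided bounds up to constants that do not depend on $N$ or the data. Throughout, $(g_j)$ are independent standard normal variables, independent of the data. For laws $\nu,\nu'$ on a Banach space $B$, $W_{1,B}(\nu,\nu')$ is the supremum of $|\int F\,d(\nu-\nu')|$ over $1$-Lipschitz $F:B\to\R$.

Let $(e_j)_{j\ge0}$ be the real trigonometric basis of $L^2(\Omega)$, with $e_0=1$, $-\Delta e_j=\lambda_je_j$ and $\lambda_j\simeq j^{2/d}$. Write $\langle\cdot,\cdot\rangle$ for the $L^2(\Omega)$ pairing. For $a\in\R$ the Sobolev space $H^a$ has norm
\[
\|h\|_a^2=\sum_{j\ge0}(1+\lambda_j)^a\langle h,e_j\rangle^2 ,
\]
and $H^a_0$ is its subspace of elements of mean zero. Let $b>d/2$. Then $H^b$ embeds into $C(\Omega)$, and the inclusion $H^{a+b}\subset H^a$ is Hilbert--Schmidt. We also have the product and Moser inequalities
\begin{align}
\|Vv\|_a&\lesssim\|V\|_b\|v\|_a&&\text{for }|a|\le b,\label{prod}\\
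\|\Phi(v)\|_b&\le C(\Phi,b,K)(1+\|v\|_b)&&\text{for }\Phi\in C^\infty(\R),\ \|v\|_\infty\le K.\label{moser}
\end{align}
See \cite[Section 2.8]{BCD11} for \eqref{moser} and for \eqref{prod} with $a=b$. These pass from $\R^d$ to $\Omega$ by a cut-off, and the other values of $a$ follow by duality and interpolation.

Let $\mathcal H$ be $H_0^\gamma$ with norm $\|(-\Delta)^{\gamma/2}h\|_0$, and let $0\le\beta<\gamma-d/2$. We need three properties of the prior \eqref{prior}, see \cite[Chapter 2]{GN16}.
\begin{itemize}
\item \emph{Karhunen--Lo\`eve.} For any orthonormal basis $(\chi_j)$ of $\mathcal H$, the series $\rho\sum_jg_j\chi_j$ converges almost surely in $H_0^\beta$ and has law $\Pi$.
\item \emph{Fernique.} For some $c_0>0$, the integral $\int\exp(c_0\rho^{-2}\|h\|_\beta^2)\,d\Pi(h)$ is finite. By scaling it does not depend on $N$.
\item \emph{Cameron--Martin.} Let $\theta_0\in C^\infty\cap L_0^2$ and $\psi_0=(-\Delta)^\gamma\theta_0$. If $\theta\sim\Pi$, then the law of $h=\theta-\theta_0$ has $\Pi$-density proportional to $\exp(-\rho^{-2}\langle\psi_0,h\rangle)$.
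\end{itemize}
Finally we use the central limit theorem in a separable Hilbert space \cite[Chapter 10]{LT91}: if $\zeta_i$ are iid and centred with $E\|\zeta_1\|^2<\infty$, then $N^{-1/2}\sum_{i\le N}\zeta_i$ converges in law to the centred Gaussian with the covariance of $\zeta_1$.

\section{Functional Bernstein--von Mises theorems}

\subsection{A general result for non-linear regression}

We first isolate what the statistical argument needs from the PDE. Replace $u_\theta$ in \eqref{data} and \eqref{post} by a general regression function $\G(\theta)$.

\begin{condition}\label{cond}
Let $s>d/2$ and $\theta_0\in C^\infty\cap L_0^2$. Let $\G:H^s_0\to C(\X)$ be continuous, let $\I:H_0^s\to C(\X)$ be bounded and linear, and put
\[
w_h=\G(\theta_0+h)-\G(\theta_0),\qquad r_h=w_h-\I h .
\]
There is a separable Hilbert space $\A$, continuously embedded in $C(\X)$, such that the following hold uniformly for $h$ in any bounded subset of $H^s_0$.

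\smallskip
A) [Stability:] $\|w_h\|_\X\simeq\|h\|_{-1}$ and $\|\I h\|_\X\simeq\|h\|_{-1}$.

\smallskip
B) [Linearisation:] $\|r_h\|_\X\lesssim\|h\|_s\|h\|_{-1}$.

\smallskip
C) [Regularity:] $\|w_h\|_\A\lesssim\|h\|_s$ and $\|r_h\|_\A\lesssim\|h\|_s^2$.
\end{condition}

\begin{theorem}\label{general}
Assume Condition~\ref{cond}, and take the prior \eqref{prior} with $\gamma>3s+2+d/2$. Then for every $a>1+d/2$, as $N\to\infty$,
\begin{gather}
W_{1,H^{-a}}\big(\Law(\sqrt N(\theta-\tilde\theta_N)|Z^{(N)}),\,\mathcal N_{\theta_0}\big)\to^P0,\label{g1}\\
\sqrt N(\tilde\theta_N-\theta_0)\to^d\mathcal N_{\theta_0}\ \text{ in }H^{-a},\label{g2}\\
\sqrt N\,E^\Pi\big[\|\theta-\theta_0\|_s^2\,\big|\,Z^{(N)}\big]\to^P0 .\label{g3}
\end{gather}
\end{theorem}

\begin{remark}
Condition~\ref{cond} differs from the hypotheses of the abstract Theorem 2 in \cite{N24}, which we neither use nor reprove. It asks for remainder bounds in other norms, and asks nothing of $\I^*\I$ beyond A). For equation \eqref{evol}, the limit \eqref{g1} is Theorem 5 of \cite{N24}, where $a>2+3d$ is required.
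\end{remark}

\subsection{Proof of Theorem \ref{general}}

Fix $a>1+d/2$ and choose $\beta$ with $3s+2<\beta<\gamma-d/2$. H\"older's inequality gives
\begin{equation}\label{interp}
\|h\|_s\le\|h\|_{-1}^m\|h\|_\beta^{1-m},\qquad m=\frac{\beta-s}{\beta+1}\in\Big(\frac23,1\Big).
\end{equation}
Define $\eta>0$ by $3m/8=1/4+\eta$. Since $\gamma>3d/2$,
\begin{equation}\label{n}
n:=\rho^{-2}=N\delta_N^2\simeq\delta_N^{-d/\gamma}\simeq N^{d/(2\gamma+d)}=o(N^{1/4}).
\end{equation}
We regard $\Pi$ as a measure on $H_0^\beta$. As $\ell_N\le0$, the posterior has all moments in this space, so $\tilde\theta_N$ exists there as a Bochner integral. We shall localise $h=\theta-\theta_0$ to
\[
\Theta_N=\big\{h\in H_0^\beta:\ \|h\|_\beta\le M,\ \|h\|_{-1}\le N^{-3/8}\big\},
\]
where the constant $M$ is chosen in Proposition~\ref{compare}.

\subsubsection{Diagonalisation, and the limiting measure}

By A), the form $\langle\I h,\I h'\rangle_\X$ extends to an inner product on $H_0^{-1}$ whose norm is equivalent to $\|\cdot\|_{-1}$. Call the resulting Hilbert space $\HH$.

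\begin{proposition}\label{basis}
There are an orthonormal basis $(\phi_j)_{j\ge1}$ of $\HH$ and numbers $\sigma_j\simeq j^{-(\gamma+1)/d}$ such that $(\sigma_j\phi_j)$ is an orthonormal basis of $\mathcal H$, and
\begin{equation}\label{HS}
\sum_j\|\phi_j\|_{-a}^2<\infty,\qquad\sum_j\sigma_j^2\|\phi_j\|_\beta^2<\infty .
\end{equation}
The series $\vartheta=\sum_jg_j\phi_j$ converges in $H_0^{-a}$, almost surely and in mean square, and satisfies \eqref{cov}.
\end{proposition}

\begin{proof}
The inclusion $\mathcal H\subset\HH$ is compact and injective with dense range. Its singular value decomposition provides $\phi_j$ and $\sigma_j$. For the equivalent norm $\|\cdot\|_{-1}$ on $\HH$, the singular values are $\lambda_j^{-\gamma/2}(1+\lambda_j)^{-1/2}$. The min-max principle therefore gives the order of $\sigma_j$. The sums \eqref{HS} are the squared Hilbert--Schmidt norms of the inclusions $\HH\subset H^{-a}$ and $\mathcal H\subset H^\beta$, so they are finite, and the series $\vartheta$ converges. By Parseval's identity, $E\langle\vartheta,\psi\rangle^2=\sum_j\langle\phi_j,\psi\rangle^2$ is the squared norm of the functional $\langle\cdot,\psi\rangle$ on $\HH$. This is \eqref{cov}.
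\end{proof}

\subsubsection{The Gaussian comparison measure}

For $v\in C(\X)$ put
\[
S_N(v)=\frac1{\sqrt N}\sum_{i=1}^N\varepsilon_iv(X_i),\qquad G_N(v)=\frac1{\sqrt N}\sum_{i=1}^N\big(v(X_i)-Ev(X_i)\big).
\]
We shall compare the posterior law of $\theta-\theta_0$ with the probability measure
\[
d\Gamma_N=\frac{e^{q_N}d\Pi}{D_N},\qquad q_N(h)=\sqrt NS_N(\I h)-\frac N2\|\I h\|_\X^2,\qquad D_N=\int e^{q_N}d\Pi .
\]
Here $D_N<\infty$ because $q_N$ is bounded above by a continuous linear functional. Set
\[
\xi_j=S_N(\I\phi_j),\qquad\tau_j=\frac{\sigma_j}{\delta_N},\qquad\kappa_j=\frac{\tau_j^2}{1+\tau_j^2}.
\]
The $\xi_j$ are centred and orthonormal in $L^2(P)$. Also $\kappa_j\le\min(1,\tau_j^2)$, and $\kappa_j\to1$ as $N\to\infty$ for each $j$.

\begin{proposition}\label{gauss}
Given the data, $\Gamma_N$ is the law of $(\hat z_N+\vartheta_N)/\sqrt N$, where
\[
\hat z_N=\sum_j\kappa_j\xi_j\phi_j,\qquad\vartheta_N=\sum_j\sqrt{\kappa_j}\,g_j\phi_j .
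\]
There is a constant $c_1$ such that $D_N\ge e^{-c_1n}$. Moreover, for every $M>0$,
\begin{equation}\label{gmom}
E\int N\|h\|_{-a}^2\,d\Gamma_N(h)=O(1),\qquad E\,\Gamma_N(\Theta_N^c)\to0 .
\end{equation}
\end{proposition}

\begin{proof}
Under $\Pi$ we have $\sqrt Nh=\sum_jz_j\phi_j$ almost surely in $H^\beta$, with independent coordinates $z_j\sim\mathcal N(0,\tau_j^2)$. In these coordinates $q_N=\sum_j(\xi_jz_j-z_j^2/2)$. For each $J$, the density $e^{q_N}$ thus splits into $\prod_{j\le J}e^{\xi_jz_j-z_j^2/2}$ and a function of $(z_j)_{j>J}$. Completing squares shows that under $\Gamma_N$ the $z_j$ are independent $\mathcal N(\kappa_j\xi_j,\kappa_j)$. This is the first claim. Both series converge in $H^\beta$, almost surely and in mean square, by \eqref{HS} and $\Gamma_N\ll\Pi$.

Next, $x/(1+x)\le\log(1+x)\lesssim x^{d/(2\gamma)}$ for $x\ge0$. Hence
\begin{equation}\label{dim}
\sum_j\kappa_j\le\sum_j\log(1+\tau_j^2)\lesssim\delta_N^{-d/\gamma}\sum_jj^{-1-1/\gamma}\lesssim n .
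\end{equation}
Since $\Pi$ is symmetric and $\cosh\ge1$, we may discard the linear part of $q_N$ to get
\[
D_N\ge\int e^{-\sum_jz_j^2/2}\,d\Pi=\prod_j(1+\tau_j^2)^{-1/2}\ge e^{-c_1n}.
\]

Finally, let $\|\cdot\|$ be the norm of $H^{-a}$, $\HH$ or $H^\beta$. Orthonormality of the $\xi_j$ and $g_j$ gives
\[
E\int N\|h\|^2d\Gamma_N=\sum_j(\kappa_j^2+\kappa_j)\|\phi_j\|^2\le2\sum_j\kappa_j\|\phi_j\|^2 .
\]
By \eqref{HS} and \eqref{dim}, this is $O(1)$, $O(n)$ and $O(\delta_N^{-2})$ in the three cases. The first case is the first bound in \eqref{gmom}. The other two, with Markov's inequality and \eqref{n}, give $E\,\Gamma_N(\Theta_N^c)\lesssim nN^{-1/4}+1/n\to0$.
\end{proof}

\subsubsection{Likelihood expansion and localisation}

The following lemma is the only uniform stochastic bound we need.

\begin{lemma}\label{emp}
There are random variables $\Xi_N=O_P(1)$ such that, for all $v\in\A$,
\[
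|S_N(v)|\le\Xi_N\|v\|_\A,\qquad|G_N(v^2)|\le\Xi_N\|v\|_\A^2 .
\]
\end{lemma}

\begin{proof}
Take an orthonormal basis $(v_k)$ of $\A$. The sum $\sum_kv_k(x)^2$ is the squared norm of evaluation at $x$, so it is bounded on $\X$ by a constant $C$. Define
\[
\Xi_N^2=\sum_kS_N(v_k)^2+\sum_{k,l}G_N(v_kv_l)^2 .
\]
Both $ES_N(v)^2$ and $EG_N(v)^2$ are at most $Ev(X_1)^2$, so $E\Xi_N^2\le C+C^2$. The two bounds follow from the Cauchy--Schwarz inequality for finite sums $v=\sum_k\alpha_kv_k$, and then for all $v$ by continuity.
\end{proof}

Let $\nu_N$ be the posterior law of $h=\theta-\theta_0$. By the Cameron--Martin formula, $d\nu_N\propto e^{L_N}d\Pi$, where
\begin{align}
L_N(h)&=\ell_N(\theta_0+h)-\ell_N(\theta_0)-n\langle\psi_0,h\rangle\label{L1}\\
&=\sqrt NS_N(w_h)-\frac{\sqrt N}2G_N(w_h^2)-\frac N2\|w_h\|_\X^2-n\langle\psi_0,h\rangle .\label{L2}
\end{align}
Since $\psi_0$ is smooth, $|\langle\psi_0,h\rangle|\le\|\psi_0\|_1\|h\|_{-1}$.

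\begin{proposition}\label{compare}
If $M$ is large enough, then
\begin{gather}
\sup_{h\in\Theta_N}|L_N(h)-q_N(h)|=o_P(1),\label{inside}\\
\frac1{D_N}\int_{\Theta_N^c}(1+\|h\|_\beta^2)\,e^{L_N(h)}\,d\Pi(h)=O_P(e^{-n}).\label{outside}
\end{gather}
\end{proposition}

\begin{proof}
We divide $H_0^\beta$ into three regions. The first determines $M$, and constants in the other two may depend on it.

\smallskip
\textbf{Region 1: $\|h\|_\beta>M$.} Likelihood ratios have expectation one, so \eqref{L1} gives $Ee^{L_N(h)}\le\exp(n\|\psi_0\|_1\|h\|_\beta)$. With Fernique's constant $c_0$, choose $M$ so large that
\[
(1+x^2)\,e^{n\|\psi_0\|_1x}\le e^{-(c_1+1)n}\,e^{c_0nx^2}\qquad\text{for all }x>M,\ n\ge1 .
\]
By the theorems of Fubini and Fernique, the integral of $(1+\|h\|_\beta^2)e^{L_N}$ over this region has expectation $O(e^{-(c_1+1)n})$. As $D_N\ge e^{-c_1n}$, it contributes $O_P(e^{-n})$ to \eqref{outside}.

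\smallskip
\textbf{Region 2: $\|h\|_\beta\le M$ and $\|h\|_{-1}>N^{-3/8}$.} Here \eqref{interp} gives
\[
\sqrt N\|h\|_s\lesssim\sqrt N\|h\|_{-1}^{m-2}\|h\|_{-1}^2\le N^{1-\eta}\|h\|_{-1}^2 .
\]
Apply Lemma~\ref{emp}, A) and C) to \eqref{L2}, using $\|h\|_s\le M$ and $n\lesssim\sqrt N$. For some $c,C,C'>0$ this yields
\[
L_N(h)\le C(1+\Xi_N)\sqrt N\|h\|_s-cN\|h\|_{-1}^2\le-\big(c-C'(1+\Xi_N)N^{-\eta}\big)N\|h\|_{-1}^2 .
\]
So with probability tending to one, $L_N\le-cN^{1/4}/2$ on the whole region. Its contribution to \eqref{outside} is then at most $(1+M^2)\exp(c_1n-cN^{1/4}/2)$, which is $O(e^{-n})$ by \eqref{n}. This proves \eqref{outside}.

\smallskip
\textbf{Region 3: $h\in\Theta_N$.} Here $\|h\|_s\lesssim N^{-1/4-\eta}$ by \eqref{interp}. From A) and B),
\[
\big|\|w_h\|_\X^2-\|\I h\|_\X^2\big|\le\|r_h\|_\X\big(\|w_h\|_\X+\|\I h\|_\X\big)\lesssim\|h\|_s\|h\|_{-1}^2 .
\]
The stochastic terms in $L_N-q_N$ are $\sqrt NS_N(r_h)$ and $-\sqrt NG_N(w_h^2)/2$. Hence Lemma~\ref{emp} and C) give
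\begin{align*}
|L_N(h)-q_N(h)|&\lesssim\Xi_N\sqrt N\|h\|_s^2+N\|h\|_s\|h\|_{-1}^2+n\|h\|_{-1}\\
&\lesssim\Xi_NN^{-2\eta}+N^{-\eta}+N^{-1/8},
\end{align*}
which proves \eqref{inside}.
\end{proof}

\subsubsection{Convergence of the posterior and of its mean}

By Proposition~\ref{compare} and \eqref{gmom}, the two normalising constants agree asymptotically:
\[
\frac1{D_N}\int e^{L_N}d\Pi=\int_{\Theta_N}e^{L_N-q_N}d\Gamma_N+O_P(e^{-n})=1+o_P(1).
\]
Thus \eqref{inside} and \eqref{outside} become
\begin{equation}\label{ratio}
\sup_{\Theta_N}\Big|\frac{d\nu_N}{d\Gamma_N}-1\Big|=o_P(1),\qquad\int_{\Theta_N^c}(1+\|h\|_\beta^2)\,d\nu_N=O_P(e^{-n}).
\end{equation}
Note that $\sqrt Ne^{-n}\to0$. Since $\sqrt N\|h\|_s^2\lesssim N^{-2\eta}$ on $\Theta_N$, we obtain \eqref{g3}.

Now put
\[
R_N=\int\sqrt N\|h\|_{-a}\,d|\nu_N-\Gamma_N|(h).
\]
Split this integral between $\Theta_N$ and its complement. By \eqref{ratio}, the Cauchy--Schwarz inequality and \eqref{gmom},
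\[
R_N\le\big(o_P(1)+\Gamma_N(\Theta_N^c)^{1/2}\big)\Big(\int N\|h\|_{-a}^2d\Gamma_N\Big)^{1/2}+O_P(\sqrt Ne^{-n})=o_P(1).
\]
Lipschitz test functions may be taken to vanish at the origin. So $R_N$ bounds the $W_{1,H^{-a}}$-distance between the laws of $\sqrt Nh$ under $\nu_N$ and under $\Gamma_N$. It also bounds the distance between their means:
\begin{equation}\label{means}
\big\|\sqrt N(\tilde\theta_N-\theta_0)-\hat z_N\big\|_{-a}\le R_N .
\end{equation}
After centring both laws, the distance in \eqref{g1} is therefore at most
\[
2R_N+E\|\vartheta_N-\vartheta\|_{-a}\le2R_N+\Big(\sum_j(1-\sqrt{\kappa_j})^2\|\phi_j\|_{-a}^2\Big)^{1/2}.
\]
The sum tends to zero by \eqref{HS} and dominated convergence. This proves \eqref{g1}.

For \eqref{g2}, let $\zeta_i=\sum_j\varepsilon_i(\I\phi_j)(X_i)\,\phi_j$. The coefficients of this series are centred and orthonormal in $L^2(P)$. By \eqref{HS}, the $\zeta_i$ are thus iid, centred and square-integrable in $H^{-a}$, with the same covariance as $\vartheta$. The central limit theorem gives
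\[
\sum_j\xi_j\phi_j=\frac1{\sqrt N}\sum_{i=1}^N\zeta_i\to^d\mathcal N_{\theta_0}\quad\text{in }H^{-a}.
\]
Moreover $E\|\hat z_N-\sum_j\xi_j\phi_j\|_{-a}^2=\sum_j(1-\kappa_j)^2\|\phi_j\|_{-a}^2\to0$. Together with \eqref{means}, this proves \eqref{g2} and completes the proof of Theorem~\ref{general}.\qed

\subsection{The reaction-diffusion model and proof of Theorem \ref{main}}

The next proposition, proved in Section~\ref{pde}, collects what we need about \eqref{evol}.

\begin{proposition}\label{verify}
Let $d\ge1$, $s>d/2$, $f\in C_c^\infty(\R)$ and $\theta_0\in C^\infty\cap L_0^2$. Then $\G(\theta)=u_\theta$ and the operator $\I$ from \eqref{lin} satisfy Condition~\ref{cond}. Moreover $\I:H^{-a}\to\mathscr C$ is bounded for every $a>0$, and
\begin{equation}\label{global}
\|u_{\theta_0+h}-u_{\theta_0}-\I h\|_{\mathscr C}\lesssim\|h\|_s^2\qquad\text{for all }h\in H^s .
\end{equation}
\end{proposition}

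\begin{proof}[Proof of Theorem \ref{main}]
Since $\gamma>2+2d$, there is $s>d/2$ with $\gamma>3s+2+d/2$. So Theorem~\ref{general} applies. Fix $a>1+d/2$. By \eqref{global} and \eqref{g3},
\[
\sqrt N\,E^\Pi\big[\|u_\theta-u_{\theta_0}-\I(\theta-\theta_0)\|_{\mathscr C}\,\big|\,Z^{(N)}\big]=o_P(1).
\]
Jensen's inequality and \eqref{g3} give $\sqrt N\|\tilde\theta_N-\theta_0\|_s^2=o_P(1)$, so also
\begin{equation}\label{meanlin}
\sqrt N\,\|u_{\tilde\theta_N}-u_{\theta_0}-\I(\tilde\theta_N-\theta_0)\|_{\mathscr C}=o_P(1).
\end{equation}
Subtract the two expansions. As $\mu$ is the image of $\mathcal N_{\theta_0}$ under $\I$, we find
\[
W_{1,\mathscr C}(\mu_N,\mu)\le o_P(1)+\|\I\|_{H^{-a}\to\mathscr C}\,W_{1,H^{-a}}\big(\Law(\sqrt N(\theta-\tilde\theta_N)|Z^{(N)}),\mathcal N_{\theta_0}\big).
\]
The first assertion now follows from \eqref{g1}. The second follows from \eqref{g2}, \eqref{meanlin} and the continuous mapping theorem.
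\end{proof}

\section{PDE results}\label{pde}

We work on the interval $[0,T_*]$, where $T_*=\max(T,t_{\max})$. Let $B$ be $C(\Omega)$ or one of the spaces $H^b$, $b\in\R$. The heat semigroup is a strongly continuous semigroup of contractions on $B$. Testing against the $e_j$ shows that, for $F\in L^1([0,T_*],B)$, the weak solutions $v\in C([0,T_*],B)$ of $\partial_tv-\Delta v=F$ are exactly those given by Duhamel's formula
\begin{equation}\label{duhamel}
v(t)=e^{t\Delta}v(0)+\int_0^te^{(t-t')\Delta}F(t')\,dt' .
\end{equation}

\subsection{Linear equations with a time-dependent potential}

Suppose that multiplication by $V(t)$ is a continuous family of operators on $B$, with norms at most $K$. By Picard iteration in \eqref{duhamel} and Gronwall's inequality, the equation
\begin{equation}\label{schr}
\partial_tv-\Delta v=Vv+F
\end{equation}
has a unique solution in $C([0,T_*],B)$ for each $v(0)\in B$, and
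\begin{equation}\label{gron}
\|v(t)\|_B\le e^{Kt}\Big(\|v(0)\|_B+\int_0^t\|F(t')\|_B\,dt'\Big).
\end{equation}

\begin{lemma}[Stability]\label{stab}
Let $V\in C(\X)$ with $|V|\le K$, and let $v\in C([0,T],L^2)$ solve \eqref{schr} with $F=0$. Then $\|v\|_\X\simeq\|v(0)\|_{-1}$, with constants depending only on $K$ and $T$.
\end{lemma}

\begin{proof}
Put $\Lambda=1-\Delta$ and $y(t)=\|v(t)\|_{-1}^2=\langle v(t),\Lambda^{-1}v(t)\rangle$. The derivative $\partial_tv=-\Lambda v+(1+V)v$ is continuous in $H^{-2}$, and $\Lambda^{-1}v$ is continuous in $H^2$. So $y$ is continuously differentiable, with
\[
y'=-2\|v\|_0^2+2\langle(1+V)v,\Lambda^{-1}v\rangle .
\]
The last term is at most $\|v\|_0^2+ky$ in modulus, where $k=(1+K)^2$. Since $y\le\|v\|_0^2$,
\[
-(3+k)\|v\|_0^2\le y'\le-\|v\|_0^2+ky .
\]
Multiplying the right inequality by $e^{-kt}$ and integrating gives $\int_0^T\|v\|_0^2\le e^{kT}y(0)$. The left inequality gives $y(0)\le\|v(t)\|_0^2+(3+k)\int_0^T\|v\|_0^2$ for every $t\le T$. Averaging over $t$ yields $y(0)\le(T^{-1}+3+k)\int_0^T\|v\|_0^2$.
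\end{proof}

\begin{lemma}[Smoothing]\label{smooth}
Let $V\in C([0,T_*],H^b)$ for every $b$, and let $F=0$. Then the solution map $v(0)\mapsto v$ of \eqref{schr} is bounded from $H^{-a}$ to $\mathscr C$ for every $a>0$.
\end{lemma}

\begin{proof}
By \eqref{prod}, the bound \eqref{gron} holds in every $H^b$ and from any starting time $t_0$. Fourier series show that $\|e^{t\Delta}h\|_{b+1}\lesssim t^{-1/2}\|h\|_b$ for $0<t\le T_*$. So for $t_0<t\le T_*$, Duhamel's formula gives
\[
\|v(t)\|_{b+1}\lesssim\frac{\|v(t_0)\|_b}{\sqrt{t-t_0}}+\int_{t_0}^t\frac{\|v(t')\|_b}{\sqrt{t-t'}}\,dt'\lesssim\frac{\|v(t_0)\|_b}{\sqrt{t-t_0}} .
\]
Apply this on $k>a+d/2$ consecutive intervals of length $t_{\min}/k$ to obtain $\|v(t_{\min})\|_{k-a}\lesssim\|v(0)\|_{-a}$. Then use \eqref{gron} from time $t_{\min}$ in $H^{k-a}\subset C(\Omega)$.
\end{proof}

\subsection{The non-linear flow and proof of Proposition \ref{verify}}

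\begin{lemma}\label{exist}
Let $b>d/2$ and $\theta\in H^b$. Then \eqref{evol} has a solution $u_\theta\in C([0,T_*],H^b)$, unique in $C([0,T_*],L^2)$. The norm $\sup_t\|u_\theta(t)\|_b$ is bounded for $\theta$ in bounded subsets of $H^b$, and $\theta\mapsto u_\theta$ is Lipschitz for the supremum norms.
\end{lemma}

\begin{proof}
For smooth $\Phi$ we have $\Phi(u)-\Phi(v)=(u-v)\int_0^1\Phi'(v+\alpha(u-v))\,d\alpha$. By \eqref{prod} and \eqref{moser}, the map $v\mapsto\Phi(v)$ is therefore Lipschitz on bounded subsets of $H^b$. Picard iteration gives a solution that continues for as long as its $H^b$-norm stays bounded. By \eqref{duhamel}, $\|u(t)\|_\infty\le\|\theta\|_\infty+T_*\|f\|_\infty$. Then \eqref{moser} gives
\[
\|u(t)\|_b\le\|\theta\|_b+C\int_0^t(1+\|u(t')\|_b)\,dt',
\]
and Gronwall's inequality yields the bound on all of $[0,T_*]$. Since $f$ is Lipschitz, uniqueness and Lipschitz dependence follow from \eqref{duhamel} and Gronwall's inequality, in $L^2$ and in $C(\Omega)$ respectively.
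\end{proof}

\begin{proof}[Proof of Proposition \ref{verify}]
For $h\in H^s$ let $w_h=u_{\theta_0+h}-u_{\theta_0}$ and $r_h=w_h-\I h$ on $[0,T_*]\times\Omega$. Taylor's formula gives
\begin{align}
(\partial_t-\Delta)w_h&=V_hw_h,&w_h(0)&=h,\label{w}\\
(\partial_t-\Delta)r_h&=V_0r_h+Q_hw_h^2,&r_h(0)&=0,\label{r}
\end{align}
where
\[
V_h=\int_0^1f'(u_{\theta_0}+\alpha w_h)\,d\alpha,\qquad Q_h=\int_0^1(1-\alpha)f''(u_{\theta_0}+\alpha w_h)\,d\alpha .
\]
Since $\theta_0$ is smooth, Lemma~\ref{exist} and the first step of its proof show that $V_0=f'(u_{\theta_0})$ lies in $C([0,T_*],H^b)$ for every $b$. So $\I:H^{-a}\to\mathscr C$ is bounded by Lemma~\ref{smooth}. Lemma~\ref{exist} also gives the continuity of $\G$.

For all $h$ we have $|V_h|\le\|f'\|_\infty$ and $|Q_h|\le\|f''\|_\infty$. Hence Lemma~\ref{stab}, applied to \eqref{w} and \eqref{lin}, proves A). The remaining claims follow from \eqref{gron} with three choices of $B$.

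\smallskip
\textbf{The space $C(\Omega)$.} On $[0,T_*]\times\Omega$, and for all $h$, we get $\|\I h\|_\infty+\|w_h\|_\infty\lesssim\|h\|_\infty$ and then $\|r_h\|_\infty\lesssim\|h\|_\infty^2$. As $\|h\|_\infty\lesssim\|h\|_s$, this proves \eqref{global} and the boundedness of $\I:H_0^s\to C(\X)$.

\smallskip
\textbf{The space $L^2$.} From \eqref{r}, the previous step and A) we obtain B):
\[
\|r_h\|_\X\lesssim\int_0^T\|w_h(t)^2\|_0\,dt\lesssim\|w_h\|_\infty\|w_h\|_\X\lesssim\|h\|_s\|h\|_{-1}.
\]

\textbf{The space $H^s$.} Let $h$ range over a bounded subset of $H^s$. By Lemma~\ref{exist} and \eqref{moser}, $V_h$ and $Q_h$ are bounded in $C([0,T],H^s)$. Using \eqref{prod}, we get in turn
\begin{equation}\label{Hs}
\sup_{t\le T}\|w_h(t)\|_s\lesssim\|h\|_s,\qquad\sup_{t\le T}\|r_h(t)\|_s\lesssim\|h\|_s^2 .
\end{equation}
Let $\A$ consist of all functions \eqref{duhamel} on $\X$ with $v(0)\in H^s$ and $F\in L^2([0,T],H^s)$, normed by
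\[
\|v\|_\A^2=\|v(0)\|_s^2+\int_0^T\|(\partial_t-\Delta)v(t)\|_s^2\,dt .
\]
This space is isometric to $H^s\times L^2([0,T],H^s)$, so it is a separable Hilbert space. By \eqref{duhamel} it embeds continuously into $C([0,T],H^s)\subset C(\X)$. Inserting \eqref{Hs} into the right-hand sides of \eqref{w} and \eqref{r} gives $\|w_h\|_\A\lesssim\|h\|_s$ and $\|r_h\|_\A\lesssim\|h\|_s^2$, which is C).
\end{proof}

\end{document}
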